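\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\adeg}{adeg}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Optimality of exterior and symmetric algebraic shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel, R\"omer and Vinai showed that exterior algebraic shifting minimizes the Cartan--Betti numbers and the number of facets among the exterior shifting operations. We strengthen these comparisons and determine their limits. We construct a shifting operation that is never worse than exterior shifting in either respect and is sometimes better. In dimension at most three, symmetric shifting is never worse for the number of facets, and it can be better by an arbitrary amount. On the other hand, we prove that no shifting operation minimizes the number of facets for all complexes, which answers a question of these authors. A complex on ten vertices disproves the conjecture of Aramova, Herzog and Hibi on the graded Betti numbers of symmetric and exterior shifting, and shows that symmetric shifting does not commute with Alexander duality. We also disprove the conjecture of Babson, Novik and Thomas on iterated Betti numbers.
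\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$, and let $S=K[x_1,\dots,x_n]$ and $E=K\langle e_1,\dots,e_n\rangle$ be the polynomial ring and the exterior algebra. A simplicial complex $\Gamma$ on $[n]$ has face ideals $I_\Gamma\subset S$ and $J_\Gamma\subset E$. Their reverse lexicographic generic initial ideals define Kalai's symmetric and exterior shifted complexes $\Delta^s(\Gamma)$ and $\Delta^e(\Gamma)$. Any other term order $\tau$ on $E$ gives a complex $\Delta^\tau(\Gamma)$. All of these are \emph{shifting operations} in the axiomatic sense recalled in Section~\ref{sec-def}.

Write $\adeg_i\Gamma$ for the number of facets of $\Gamma$ with $i$ elements and $\adeg\Gamma$ for the number of all facets. The Cartan--Betti number $\beta^E_{ijp}(E/J)$ is the dimension in degree $j$ of the $i$-th Cartan homology of $E/J$ with respect to $p$ generic linear forms. Nagel, R\"omer and Vinai \cite[Theorems 2.13, 4.1 and 4.5]{NRV} proved that $\adeg_i\Gamma\le\adeg_i\Delta(\Gamma)$ for every shifting operation $\Delta$, and that
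\begin{equation}\label{eq-nrv}
\adeg_i\Delta^e(\Gamma)\le\adeg_i\Delta^\tau(\Gamma),\qquad
\beta^E_{ijp}(E/J_{\Delta^e(\Gamma)})\le\beta^E_{ijp}(E/J_{\Delta^\tau(\Gamma)})
\end{equation}
for all $\tau,i,j,p$. Murai and Hibi \cite{MH} showed that, for graded Betti numbers, $\Delta^e$ is also at least as good as combinatorial shifting. The cases in which a generic initial ideal preserves Betti numbers were analyzed further by Murai and Singla \cite{MS}. The present paper is about the inequalities \eqref{eq-nrv}. Our first result is that both can be improved at once.

\begin{thm}\label{thm-better}
Let $n\ge6$. There is a shifting operation $\Delta^+$ on $[n]$, independent of the labeling of the vertices, such that for all $\Gamma,\tau,i,j,p$:
\begin{gather*}
\adeg_i\Gamma\le\adeg_i\Delta^+(\Gamma)\le\adeg_i\Delta^e(\Gamma)\le\adeg_i\Delta^\tau(\Gamma),\\
\beta^E_{ijp}(E/J_{\Delta^+(\Gamma)})\le\beta^E_{ijp}(E/J_{\Delta^e(\Gamma)})\le\beta^E_{ijp}(E/J_{\Delta^\tau(\Gamma)}).
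\end{gather*}
In each line, the inequality between $\Delta^+$ and $\Delta^e$ is strict for some complex and some choice of indices.
\end{thm}

The operation $\Delta^+$ is a small modification of $\Delta^e$. One may hope to continue until a best operation is reached, and \cite[Question 4.2]{NRV} asks whether there is a best one for the number of facets. The answer is negative.

\begin{thm}\label{thm-nobest}
Let $n\ge12$. For every shifting operation $\Delta$ on $[n]$ there are a shifting operation $\Delta'$ and a complex $\Gamma$ of dimension at most two with $\adeg\Delta'(\Gamma)<\adeg\Delta(\Gamma)$.
\end{thm}

The natural candidate for improving on $\Delta^e$ has been $\Delta^s$. A conjecture going back to Aramova, Herzog and Hibi \cite{AHH00} (see the introduction of \cite{MH}) states that
\begin{equation}\label{eq-ahh}
\beta^S_{ij}(I_{\Delta^s(\Gamma)})\le\beta^S_{ij}(I_{\Delta^e(\Gamma)})\quad\text{for all }\Gamma,i,j.
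\end{equation}
A related open problem, recorded in \cite[Section 7]{Go}, is whether $\Delta^s$ commutes with Alexander duality $\Gamma\mapsto\Gamma^*$, as $\Delta^e$ does. One example settles both.

\begin{thm}\label{thm-ahh}
There is a complex $\Gamma$ on $10$ vertices, with $I_\Gamma$ generated by $18$ cubics, such that:
\begin{enumerate}
\item $\beta^S_{4,7}(I_{\Delta^e(\Gamma)})=0<\beta^S_{4,7}(I_{\Delta^s(\Gamma)})$. In particular, \eqref{eq-ahh} is false.
\item $\Delta^s(\Gamma^*)\ne\Delta^s(\Gamma)^*$.
\end{enumerate}
\end{thm}

For the number of facets, symmetric shifting does improve on \eqref{eq-nrv} in low dimension, but not in general. Babson, Novik and Thomas \cite{BNT} conjectured that the symmetric iterated Betti numbers are bounded by the exterior ones, $b^s_{i,r}\le b^e_{i,r}$; see also \cite[Question 5.11]{NRV}. We find the exact range of dimensions in which this holds.

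\begin{thm}\label{thm-facets}
\begin{enumerate}
\item If $\dim\Gamma\le3$, then for all $i$ and $\tau$
$$
\adeg_i\Gamma\le\adeg_i\Delta^s(\Gamma)\le\adeg_i\Delta^e(\Gamma)\le\adeg_i\Delta^\tau(\Gamma).
$$
The difference $\adeg\Delta^e(\Gamma)-\adeg\Delta^s(\Gamma)$ is unbounded in dimension $3$.
\item If $\dim\Gamma\le2$, then $b^s_{i,r}(\Gamma)=b^e_{i,r}(\Gamma)$ for all $i,r$. There is a $3$-dimensional complex on $6$ vertices with $b^s_{4,2}>b^e_{4,2}$.
\item There is a $6$-dimensional complex on $18$ vertices with $\adeg\Delta^e(\Gamma)<\adeg\Delta^s(\Gamma)$.
\end{enumerate}
\end{thm}

Earlier comparisons of $\Delta^s$ and $\Delta^e$ concern mainly graphs, where they amount to comparing rigidity with hyperconnectivity; see \cite{Ka85}, \cite{Mu} and \cite{CS}. The conjecture that the rigidity matroid is freer than the hyperconnectivity matroid is not decided here, since our example needs sets with three elements. The closest precedent of Theorem~\ref{thm-nobest} is the result in \cite[Section 4]{MH} that a complex need not have a combinatorial shift with smallest Betti numbers.

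Section~\ref{sec-def} expresses the invariants we need as ranks of matrices. In Section~\ref{sec-new} we construct new shifting operations and prove Theorems~\ref{thm-better} and~\ref{thm-nobest}. Theorems~\ref{thm-ahh} and~\ref{thm-facets} are proved in Sections~\ref{sec-betti} and~\ref{sec-iter}. No proof depends on a computer calculation. Our general reference for shifting is \cite{Ka02}.

\section{Simplicial complexes and algebraic shifting}\label{sec-def}

A complex on $[n]$ is a collection $\Gamma$ of subsets of $[n]$ that is closed under taking subsets. We write $\Gamma_k$ for the set of faces with $k$ elements. A \emph{$k$-family} is a subset $\cF$ of $\binom{[n]}{k}$, and a \emph{graph} is a $2$-family. The shadow $\partial\cF$ consists of the $(k-1)$-subsets of members of $\cF$. A family or complex is \emph{shifted} if it is closed under replacing an element of a set by a smaller element that is not in the set. This is Kalai's convention; that of \cite{NRV} is obtained by the relabeling $a\mapsto n+1-a$.

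A \emph{shifting operation} is a map $\Delta$ from the complexes on $[n]$ to themselves such that:
\begin{enumerate}
\item[(S1)] $\Delta(\Gamma)$ is shifted;
\item[(S2)] $\Delta(\Gamma)=\Gamma$ if $\Gamma$ is shifted;
\item[(S3)] $|\Delta(\Gamma)_k|=|\Gamma_k|$ for all $k$;
\item[(S4)] $\Gamma'\subseteq\Gamma$ implies $\Delta(\Gamma')\subseteq\Delta(\Gamma)$.
\end{enumerate}
We call $\Delta$ \emph{invariant} if it takes the same value on complexes that differ by a permutation of $[n]$.

Applying (S3) and (S4) to the subcomplex generated by $\Gamma_k$, we see that $\Delta(\Gamma)_k$ depends only on $\cF=\Gamma_k$. We denote it by $\Delta\cF$. Then $\cF\subseteq\cG$ implies $\Delta\cF\subseteq\Delta\cG$, and $\partial\Delta\cF\subseteq\Delta\partial\cF$. For a $k$-family $\cF$ and $p\ge0$ put
$$
c_p(\cF)=|\{F\in\cF:[p]\subseteq F\}|,\qquad d_p(\cF)=|\{F\in\cF:[p]\cap F=\emptyset\}|.
$$

\begin{lem}\label{lem-count}
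Let $\Sigma$ be a shifted complex and $0\le q\le k$. The number of facets $F\in\Sigma_k$ with $[q]\subseteq F$ and $q+1\notin F$ is
$$
c_q(\Sigma_k)-c_{q+1}(\Sigma_k)-c_{q+1}(\Sigma_{k+1}).
$$
Consequently, $\adeg_k\Sigma=|\Sigma_k|-\sum_{p=1}^{k+1}c_p(\Sigma_{k+1})$.
\end{lem}

\begin{proof}
There are $c_q(\Sigma_k)-c_{q+1}(\Sigma_k)$ faces $F\in\Sigma_k$ with $[q]\subseteq F$ and $q+1\notin F$. As $\Sigma$ is shifted, such an $F$ fails to be a facet exactly when $F\cup\{q+1\}\in\Sigma$. Thus the non-facets among them correspond bijectively to the members of $\Sigma_{k+1}$ containing $[q+1]$. Summing over $q$ gives the second formula.
\end{proof}

The Alexander dual of $\Gamma$ is $\Gamma^*=\{F:[n]\setminus F\notin\Gamma\}$. Taking complements gives
\begin{equation}\label{eq-dual}
c_p((\Gamma^*)_{n-k})=\binom{n-p}{k}-d_p(\Gamma_k).
\end{equation}
Duality reverses inclusions and preserves shiftedness. Hence, if $\Delta$ is a shifting operation, so is $\Delta^*(\Gamma):=\Delta(\Gamma^*)^*$. By \cite{HT} we have $(\Delta^e)^*=\Delta^e$.

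We recall the algebraic operations. After enlarging $K$, choose an $n\times n$ matrix $(g_{la})$ whose entries are algebraically independent over $\mathbb Q$, and set
$$
f_l=\sum_a g_{la}e_a,\qquad \theta_l=\sum_a g_{la}x_a.
$$
Let $K\{\Gamma\}=E/J_\Gamma$ and $K[\Gamma]=S/I_\Gamma$. For $G\subseteq[n]$ we write $e_G$, $f_G$ and $x_G$ for the products indexed by $G$.

A term order $\tau$ on $E$ with $e_1<\dots<e_n$ orders the $k$-sets. A $k$-set $G$ belongs to $\Delta^\tau(\Gamma)$ if the image of $f_G$ in $K\{\Gamma\}_k$ is not in the span of the images of the preceding $f_{G'}$. So for an initial segment $\cI$ of $k$-sets,
\begin{equation}\label{eq-segment}
|\Delta^\tau(\Gamma)\cap\cI|=\dim_K\operatorname{span}\{f_G:G\in\cI\},\quad\text{computed in }K\{\Gamma\}.
\end{equation}
For $\Delta^e$ the order is given by $G<G'$ if the least element of the symmetric difference lies in $G$.

Similarly, order the monomials $\theta_{a_1}\cdots\theta_{a_k}$ with $a_1\le\dots\le a_k$ lexicographically by $(a_1,\dots,a_k)$. Call one \emph{standard} if its image in $K[\Gamma]_k$ is not in the span of the preceding ones. Then $\Delta^s(\Gamma)_k$ consists of the sets $\{a_1-k+1,a_2-k+2,\dots,a_k\}$ coming from the standard monomials with $a_1\ge k$.

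The maps $\Delta^\tau$ and $\Delta^s$ are invariant shifting operations, and $\Delta^e$ and $\Delta^s$ preserve the dimensions of the homology groups over $K$. See \cite{Ka02}, \cite[Section 2]{BNT} and \cite[Section 3]{NRV}.

For a $k$-set $F$, let $P_F\in K^n$ be a nonzero vector supported on $F$ at which $\theta_1,\dots,\theta_{k-1}$ vanish. It is unique up to a scalar. Its coordinates in $F$ are nonzero, and $\theta_k(P_F)\ne0$. The formulas in (1) and (2) below are standard, and (3) is a variant of \cite[Theorem 4.1]{BNT}.

\begin{lem}\label{lem-rank}
Let $\cF=\Gamma_k$ with $k\ge1$.
\begin{enumerate}
\item For $0\le p\le n-k$ we have
\begin{align*}
d_p(\Delta^e\cF)&=\dim_K\bigl(K\{\Gamma\}/(f_1,\dots,f_p)\bigr)_k,\\
d_p(\Delta^s\cF)&=\dim_K\bigl(K[\Gamma]/(\theta_1,\dots,\theta_{p+k-1})\bigr)_k.
\end{align*}
\item For $1\le p\le k$, the number $c_p(\Delta^e\cF)$ is the rank of the functionals ``coefficient of $e_F$'', $F\in\cF$, on the space $f_1\cdots f_p\,E_{k-p}$.
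\item For $1\le p\le k$, the number $c_p(\Delta^s\cF)$ is the rank of the functionals ``value at $P_F$'', $F\in\cF$, on $S_{k-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets meeting $[p]$, the sets containing $[p]$, and the monomials with $a_1\le p+k-1$ form initial segments. This gives (1) and (2).

For (3) we may assume that $\Gamma$ is generated by $\cF$. Put $A=K[\Gamma]/(\theta_1,\dots,\theta_{k-1})$. By (1), $\dim_KA_k=|\cF|$. Evaluation at the points $P_F$ defines a map $A_k\to K^{\cF}$. It is onto, hence bijective, because for $F,F'\in\cF$ we have $x_{F'}(P_F)\ne0$ exactly when $F'=F$.

The faces of $\Delta^s\cF$ containing $[p]$ correspond to the standard monomials with $a_1=\dots=a_p=k$. The monomials of this form are an initial segment of the monomials in $\theta_k,\dots,\theta_n$. Therefore $c_p(\Delta^s\cF)=\dim_K\theta_k^pA_{k-p}$. Since $\theta_k(P_F)\ne0$, the claim follows.
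\end{proof}

\section{New shifting operations}\label{sec-new}

The following construction is modeled on the relaxation of a circuit-hyperplane in a matroid \cite{Ox}. Such relaxations were recently applied to maximality questions for matroids by Tyomkyn \cite{Ty}.

\begin{lem}\label{lem-exchange}
Let $\Delta$ be an invariant shifting operation. Let $\cE$ be a graph that is not isomorphic to a shifted graph, and let $\cT$ be the family of its triangles. Suppose that $\cS$ is a shifted graph with $|\cS|=|\cE|$ such that:
\begin{enumerate}
\item[(a)] $\Delta(\cE\setminus\{\epsilon\})\subseteq\cS\subseteq\Delta(\cE\cup\{\epsilon'\})$ for every edge $\epsilon$ and every non-edge $\epsilon'$ of $\cE$;
\item[(b)] $\partial\Delta\cT\subseteq\cS$ and $|\partial\cS|\le|\partial\cE|$.
\end{enumerate}
Define $\Delta'(\Gamma)$ by replacing $\Delta(\Gamma)_2$ with $\cS$ if $\Gamma_2$ is isomorphic to $\cE$, and put $\Delta'(\Gamma)=\Delta(\Gamma)$ otherwise. Then $\Delta'$ is an invariant shifting operation.
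\end{lem}

\begin{proof}
Invariance is clear. If $\Gamma_2=\cE$, then $\Gamma_3\subseteq\cT$ and $\partial\cE\subseteq\Gamma_1$. So (b) gives $\partial\Delta\Gamma_3\subseteq\cS$ and $\partial\cS\subseteq\Delta\Gamma_1$. Hence $\Delta'(\Gamma)$ is a complex, and (S1) and (S3) hold. Axiom (S2) holds because no copy of $\cE$ is shifted.

Axiom (S4) needs to be checked only for the edges, and only when $\Gamma'_2\subsetneq\Gamma_2$. At most one of these two graphs is a copy of $\cE$. The required inclusion then follows from (a) and from (S4) for $\Delta$.
\end{proof}

In a nonempty shifted graph, the vertex $1$ is adjacent to every other non-isolated vertex. Neither of the two graphs $\cE$ used below has a vertex with this property.

The rank computation in the next lemma goes back to Kalai \cite{Ka85}; see also \cite{CS}.

\begin{lem}\label{lem-bip}
Let $n\ge6$ and $\cE=K_{3,n-3}$. Then $\Delta^e\cE$ contains all pairs meeting $[2]$ except $\{2,n\}$. Moreover, there is a pair $A\in\Delta^e\cE$ disjoint from $[2]$ such that $\Delta^e$, $\cE$ and
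$$
\cS=(\Delta^e\cE\setminus\{A\})\cup\{\{2,n\}\}
$$
satisfy the hypotheses of Lemma~\ref{lem-exchange}.
\end{lem}

\begin{proof}
Put $u_a=(g_{1a},g_{2a})\in K^2$, and let $\cH$ be a graph. By \eqref{eq-segment}, the number of edges of $\Delta^e\cH$ meeting $[2]$ is the rank of the map $(\phi_1,\phi_2)\mapsto f_1\phi_1+f_2\phi_2$ from $E_1^2$ to $E_2$ modulo the non-edges of $\cH$. The kernel of this map is the space of tuples $(m_a)_{a\in[n]}$ of linear forms on $K^2$ with
$$
m_a(u_b)=m_b(u_a)\quad\text{for all }\{a,b\}\in\cH.
$$

Let $X$ and $Y$ be the parts of $\cE$. Each bilinear form $B$ on $K^2$ gives a solution for $\cE$, namely $m_x=B(u_x,\cdot)$ for $x\in X$ and $m_y=B(\cdot,u_y)$ for $y\in Y$. These are all the solutions, even after one edge is deleted. Indeed, choose $x_1,x_2\in X$ not on the deleted edge and define $B$ by $B(u_{x_i},\cdot)=m_{x_i}$. The edges at $x_1$ and $x_2$ force $m_y=B(\cdot,u_y)$ for all $y$. Then any two edges at the third vertex $x$ of $X$ force $m_x=B(u_x,\cdot)$. An additional edge inside $X$ or $Y$ imposes the one condition that $B$ be symmetric.

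So the rank is $2n-4$ for $\cE$ and $\cE\setminus\{\epsilon\}$, and it is $2n-3$ for $\cE\cup\{\epsilon'\}$. There are $2n-3$ pairs meeting $[2]$, and a shifted graph containing $\{2,n\}$ contains all of them. This proves the first claim and shows that $\{2,n\}\in\Delta^e(\cE\cup\{\epsilon'\})$. It also shows that $\Delta^e(\cE\setminus\{\epsilon\})=\Delta^e\cE\setminus\{A\}$ with $A\cap[2]=\emptyset$. The pair $A$ does not depend on $\epsilon$, because $\cE$ is edge-transitive. Thus (a) holds.

The graph $\cS$ is shifted, being the union of $\Delta^e(\cE\setminus\{\epsilon\})$ and the graph of all pairs meeting $[2]$. Finally, (b) holds since $\cE$ has no triangles and no isolated vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-better}]
Let $\Delta'$ be obtained from $\Delta^e$ by Lemmas~\ref{lem-exchange} and~\ref{lem-bip}. Replacing $A$ by $\{2,n\}$ changes no $c_p$, increases no $d_p$, and lowers $d_2$ by one. The dual operation $(\Delta')^*$ differs from $(\Delta^e)^*=\Delta^e$ only on $(n-2)$-families. By \eqref{eq-dual}, applied to a complex and to its dual, on these families it changes no $d_p$, decreases no $c_p$, and in some cases raises $c_2$.

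Since $n-2\ge4$, the operations $(\Delta')^*$ and $\Delta^e$ agree on graphs and on $3$-families. So we may apply Lemma~\ref{lem-exchange} once more, to $(\Delta')^*$, with the same $\cE$ and $\cS$. The result is an invariant shifting operation $\Delta^+$ with
$$
c_p(\Delta^+\cF)\ge c_p(\Delta^e\cF)\quad\text{and}\quad d_p(\Delta^+\cF)\le d_p(\Delta^e\cF)
$$
for all $\cF$ and $p$. Each of the two inequalities is strict for some $\cF$ when $p=2$.

Lemma~\ref{lem-count} now gives $\adeg_i\Delta^+(\Gamma)\le\adeg_i\Delta^e(\Gamma)$, with strict inequality for $i=n-3$ when $\Gamma$ is the Alexander dual of $K_{3,n-3}$.

For the Cartan--Betti numbers we use \cite[Proposition 2.5]{NRV}. In our notation it says the following. If $\Sigma$ and $\Sigma'$ are shifted complexes with the same $f$-vector and $d_p(\Sigma'_k)\le d_p(\Sigma_k)$ for all $p,k$, then $\beta^E_{ijp}(E/J_{\Sigma'})\le\beta^E_{ijp}(E/J_\Sigma)$ for all $i,j,p$, and equality holds throughout only if all the numbers $d_p$ agree. This gives the comparison of $\Delta^+$ and $\Delta^e$ in the second line, including strictness. The remaining inequalities are those of \cite{NRV} quoted in the introduction.
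\end{proof}

Next we show that a bound on the total number of facets controls each of the numbers $c_p$ separately. The proof uses the matroids that Kalai \cite{Ka90} attached to lexicographic segments; see also \cite{GN}.

\begin{prop}\label{prop-test}
Let $\Delta$ be a shifting operation on $[n]$ and $k\ge1$. Suppose that $\adeg\Delta(\Gamma)\le\adeg\Delta^e(\Gamma)$ for all complexes $\Gamma$ of dimension $k-1$. Then $c_p(\Delta\cF)\ge c_p(\Delta^e\cF)$ for all $k$-families $\cF$ and $1\le p\le k$.
\end{prop}

\begin{proof}
Choose $\cF_0\subseteq\cF$ of size $c_p(\Delta^e\cF)$ whose functionals in Lemma~\ref{lem-rank}(2) are independent. Extend it to a $k$-family $\cB$ whose functionals form a basis of the dual space. Then $|\cB|=\binom{n-p}{k-p}$, and $\Delta^e\cB$ consists of all $k$-sets containing $[p]$. Hence
$$
c_q(\Delta^e\cB)=\min\Bigl\{|\cB|,\binom{n-q}{k-q}\Bigr\}\ge c_q(\Delta\cB)\quad\text{for }1\le q\le k.
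$$
Let $\Gamma$ consist of $\cB$ and all sets with fewer than $k$ elements. By Lemma~\ref{lem-count},
$$
\adeg\Delta(\Gamma)=|\cB|+\binom{n}{k-1}-\sum_{q=1}^kc_q(\Delta\cB),
$$
and likewise for $\Delta^e$. The hypothesis forces $c_q(\Delta\cB)=c_q(\Delta^e\cB)$ for every $q$. So all members of $\Delta\cB$ contain $[p]$. As $\Delta\cF_0\subseteq\Delta\cB\cap\Delta\cF$, we obtain $c_p(\Delta\cF)\ge|\cF_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nobest}]
Let $\cT$ consist of four disjoint $3$-sets, and let $\cE=\partial\cT$. Let $\Gamma$ be the one-dimensional complex with all $n$ vertices and with the $12$ edges in $\cE$. We may assume that $\Delta$ produces no more facets than $\Delta^e$ on any two-dimensional complex, since otherwise we can take $\Delta'=\Delta^e$.

For $a\in F\in\cT$, the element $f_1f_2e_a$ has a nonzero coefficient at $e_F$ and zero coefficients at the other members of $\cT$. Thus $c_2(\Delta^e\cT)=4$, and Proposition~\ref{prop-test} gives $\Delta\cT=\{123,124,125,126\}$. It follows that $\Delta\cE$ contains the edges $23,24,25,26$. At most $8$ of its edges contain $1$, so it covers at most $9$ vertices. Therefore
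$$
\adeg\Delta(\Gamma)\ge12+(n-9).
$$

We now construct a shifting operation $\Delta'$ that sends $\cE$ to the shifted graph
$$
\cS=\binom{[4]}{2}\cup\{\{1,a\}:5\le a\le10\}.
$$
Then $\adeg\Delta'(\Gamma)=12+(n-10)$, which proves the theorem.

Let $\tau$ be the term order that compares sets of equal size first by $|G\setminus[4]|$ and breaks ties by the order used for $\Delta^e$. We check the hypotheses of Lemma~\ref{lem-exchange} for $\Delta^\tau$, $\cE$ and $\cS$.

The family $\binom{[4]}{3}$ is an initial segment. The coefficients of $e_F$ in the four corresponding products $f_G$ are the coordinates of the wedge product of three generic vectors in $K^4$. The four disjoint sets $F\in\cT$ give a basis of $\bigwedge^3K^4$. By \eqref{eq-segment}, $\Delta^\tau\cT=\binom{[4]}{3}$. This proves (b).

For (a), let $\cH$ be $\cE\setminus\{\epsilon\}$ or $\cE\cup\{\epsilon'\}$. It contains three triangles of $\cT$. These are shifted to three $3$-subsets of $[4]$, whose shadow is $\binom{[4]}{2}$. Hence $\binom{[4]}{2}\subseteq\Delta^\tau\cH$.

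The graph $\cI=\binom{[4]}{2}\cup\{\{1,a\}:5\le a\le n\}$ is an initial segment. The corresponding $f_G$ span $f_1E_1+\langle f_2f_3,f_2f_4,f_3f_4\rangle$. Rescale the $e_a$ so that $f_1=\sum_ae_a$, and give $E_2$ the bilinear form for which the monomials are orthonormal. The combinations of edges of $\cH$ orthogonal to $f_1E_1$ are then the cycles of $\cH$. By \eqref{eq-segment}, $|\Delta^\tau\cH\cap\cI|$ is the number of edges in a spanning forest of $\cH$, plus the rank of the pairing between the cycles and $f_2f_3,f_2f_4,f_3f_4$.

Put $u_a=(g_{2a},g_{3a},g_{4a})$. The cycle around a triangle $abc$ pairs to the coordinates of $(u_b-u_a)\wedge(u_c-u_a)\in\bigwedge^2K^3$. Three disjoint triangles give a basis of this space, so the pairing has rank $3$. A spanning forest has $8$ edges for $\cE\setminus\{\epsilon\}$ and $9$ edges for $\cE\cup\{\epsilon'\}$. Thus $|\Delta^\tau\cH\cap\cI|$ is $11$ or $12$, respectively. Since $\Delta^\tau\cH$ is shifted and contains $\binom{[4]}{2}$, we conclude that
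$$
\Delta^\tau(\cE\setminus\{\epsilon\})=\cS\setminus\{\{1,10\}\}\quad\text{and}\quad\Delta^\tau(\cE\cup\{\epsilon'\})\cap\cI=\cS.
$$
This proves (a), and Lemma~\ref{lem-exchange} yields $\Delta'$.
\end{proof}

\section{Graded Betti numbers and Alexander duality}\label{sec-betti}

Let $V$ be a set of ten vertices, named
$$
y_1,\dots,y_6,\ z_1,\ z_2,\ w,\ w',
$$
where the indices of the $y_i$ are read modulo $6$. Put $w_i=w'$ if $3$ divides $i$ and $w_i=w$ otherwise, and let $X_i=\{z_1,z_2,w_i\}$. Note that $X_{i+3}=X_i$. Define
$$
\cN=\bigl\{\{y_i,y_{i+1},\xi\}:1\le i\le6,\ \xi\in X_i\bigr\}.
$$
In this section, $\Gamma$ is the complex on $V$ whose minimal non-faces are the $18$ members of $\cN$.

The algebra $S/(\theta_1,\dots,\theta_6)$ is a polynomial ring in four variables, and $E/(f_1,\dots,f_4)$ is an exterior algebra in six variables. Both have dimension $20$ in degree $3$. In both, the images of the ten variables are generic linear forms, up to a change of basis. We denote these images by the names of the vertices.

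\begin{lem}\label{lem-sym}
The monomials $x_N$, $N\in\cN$, are linearly dependent in $S/(\theta_1,\dots,\theta_6)$.
\end{lem}

\begin{proof}
The span $H_i$ of $X_i$ is a hyperplane in the four-dimensional space of linear forms, and it contains none of the $y_j$. Rescale $y_4,y_5,y_6$ so that $y_{i-1}-y_{i+2}\in H_i$ for $i=2,3,4$. Since $H_{i+3}=H_i$, this then holds for all $i$. The telescoping identity
$$
\sum_{i=1}^6y_iy_{i+1}(y_{i-1}-y_{i+2})=0
$$
is therefore a nontrivial linear relation among the $18$ products.
\end{proof}

The next two lemmas rest on the same observation.

\begin{lem}\label{lem-cycle}
Let $L_1,\dots,L_6$ be nonzero linear functions on a vector space, indexed modulo $6$, with $L_3$ proportional to neither $L_1$ nor $L_4$. If $w$ and $w'$ are generic vectors, then
$$
\prod_{i=1}^6L_i(w_i)\ne\prod_{i=1}^6L_{i+1}(w_i).
$$
\end{lem}

\begin{proof}
The quotient of the two sides is $\rho(w')/\rho(w)$, where $\rho=L_3L_6/(L_4L_1)$. By unique factorization, $\rho$ is not constant.
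\end{proof}

\begin{lem}\label{lem-ext}
The monomials $e_N$, $N\in\cN$, are linearly independent in $E/(f_1,\dots,f_4)$.
\end{lem}

\begin{proof}
Suppose that $\sum_iy_i\wedge y_{i+1}\wedge v_i=0$ with $v_i$ in the span of $X_i$. We must show that all $v_i$ vanish. Expand them in the basis $y_1,\dots,y_6$.

The products $y_i\wedge y_{i+1}\wedge y_{i+3}$ and $y_i\wedge y_{i+1}\wedge y_{i+4}$ can occur only in the $i$-th summand. So $v_i$ involves neither $y_{i+3}$ nor $y_{i+4}$. The product $y_i\wedge y_{i+1}\wedge y_{i+2}$ can occur only in the summands $i$ and $i+1$. Comparing its coefficients, we find scalars $\alpha_i$ with
$$
v_i\equiv\alpha_iy_{i-1}-\alpha_{i+1}y_{i+2}\quad\text{modulo }\langle y_i,y_{i+1}\rangle.
$$
Put $L_i(v)=\det(y_{i-1},y_i,y_{i+1},z_1,z_2,v)$. As $v_i\wedge z_1\wedge z_2\wedge w_i=0$, multiplication by $y_i\wedge y_{i+1}$ gives
$$
\alpha_iL_i(w_i)=\alpha_{i+1}L_{i+1}(w_i).
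$$

All the numbers $L_j(w_i)$ are nonzero. So if one $\alpha_i$ is nonzero, then all are, and multiplying the six equations gives $\prod_iL_i(w_i)=\prod_iL_{i+1}(w_i)$. But $L_3$ vanishes at $y_2$ and $y_3$, whereas $L_4(y_2)\ne0$ and $L_1(y_3)\ne0$. This contradicts Lemma~\ref{lem-cycle}. Hence all $\alpha_i$ vanish, and $v_i\in\langle y_i,y_{i+1}\rangle\cap\langle X_i\rangle=0$.
\end{proof}

\begin{lem}\label{lem-points}
The $18$ points $P_{V\setminus N}$, $N\in\cN$, impose independent conditions on cubic forms.
\end{lem}

\begin{proof}
The points lie in the projective $3$-space $\theta_1=\dots=\theta_6=0$. In this space, $P_{V\setminus N}$ is the intersection of the three planes given by the vertices of $N$. It suffices to show that every cubic $h$ on this space that vanishes at the $18$ points lies in the span of $y_1y_3y_5$ and $y_2y_4y_6$.

Let $\ell_i$ be the line $y_i=y_{i+1}=0$. It contains three of the points, and so $h=\gamma_iz_1z_2w_i$ on $\ell_i$ for some scalar $\gamma_i$. Now put $L_i(v)=\det(y_{i-1},y_i,y_{i+1},v)$. This is the value of the linear form $v$ at a vector representing the point $\ell_{i-1}\cap\ell_i$. Evaluating $h$ at $\ell_i\cap\ell_{i+1}$ gives
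$$
\gamma_iL_{i+1}(w_i)=\gamma_{i+1}L_{i+1}(w_{i+1}).
$$
As in the previous proof, Lemma~\ref{lem-cycle} forces all $\gamma_i$ to vanish. Thus $h$ vanishes on the six lines.

On the plane $y_1=0$, which contains $\ell_1$ and $\ell_6$, we get $h=y_2y_6\lambda$ with $\lambda$ linear. The lines $\ell_3$ and $\ell_4$ meet this plane in two distinct points, at which $y_4=0$ and $y_2y_6\ne0$. So $\lambda$ is a multiple of $y_4$. After subtracting a multiple of $y_2y_4y_6$, we have $h=y_1q$, where the quadric $q$ vanishes on $\ell_2,\dots,\ell_5$.

On the plane $y_3=0$, the quadric $q$ is a multiple of $y_2y_4$. It also vanishes at the point where $\ell_5$ meets this plane, so it vanishes on the whole plane. Hence $q=y_3\mu$, where the linear form $\mu$ vanishes on $\ell_4$ and $\ell_5$. So $\mu$ is a multiple of $y_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ahh}]
Lemmas~\ref{lem-rank}(1), \ref{lem-sym} and~\ref{lem-ext} give
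\begin{equation}\label{eq-d4}
d_4(\Delta^e\Gamma_3)=2\quad\text{and}\quad d_4(\Delta^s\Gamma_3)\ge3.
\end{equation}
Both shifted complexes contain all $2$-sets and have $18$ non-faces of size $3$. Exactly $20$ of the $3$-subsets of $[10]$ are disjoint from $[4]$. So all $18$ non-faces of $\Delta^e(\Gamma)$ of size $3$ are disjoint from $[4]$, while at least one such non-face of $\Delta^s(\Gamma)$ meets $[4]$.

For a shifted complex $\Sigma$ on $[n]$, the formula of Aramova, Herzog and Hibi \cite{AHH98} reads, in our labeling,
$$
\beta^S_{i,i+k}(I_\Sigma)=\sum_N\binom{n+1-\min N-k}{i},
$$
where $N$ runs over the minimal non-faces with $k$ elements. For $n=10$, $k=3$ and $i=4$, a summand is nonzero exactly when $\min N\le4$. This proves (1).

The faces of $\Gamma^*$ with $7$ elements are the sets $V\setminus N$ with $N\in\cN$. By Lemmas~\ref{lem-rank}(3) and~\ref{lem-points}, $c_4(\Delta^s(\Gamma^*)_7)=18$. On the other hand, \eqref{eq-dual} and \eqref{eq-d4} give $c_4((\Delta^s(\Gamma)^*)_7)\le17$. This proves (2).
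\end{proof}

\section{Facets and iterated Betti numbers}\label{sec-iter}

The iterated Betti number $b^s_{k,r}(\Gamma)$ is the number of facets $F$ of $\Delta^s(\Gamma)$ with $|F|=k$, $[k-r]\subseteq F$ and $k-r+1\notin F$. The number $b^e_{k,r}(\Gamma)$ is defined in the same way using $\Delta^e(\Gamma)$. By Lemma~\ref{lem-count}, these numbers are determined by the $c_p$.

For the next result we specialize to the moment curve. This idea was used for graphs by Crespo Ruiz and Santos \cite{CS}.

\begin{prop}\label{prop-compare}
Let $\cF$ be a $k$-family and $1\le p\le k$. If $p\in\{1,k-1,k\}$, then $c_p(\Delta^s\cF)=c_p(\Delta^e\cF)$. If $p=2$, then $c_p(\Delta^s\cF)\ge c_p(\Delta^e\cF)$.
\end{prop}

\begin{proof}
The case $p=k$ is trivial. For either operation, $|\cF|-c_1(\Delta\cF)$ is the dimension of the top reduced homology of the complex generated by $\Delta\cF$. This equals the corresponding number for $\cF$, which settles $p=1$.

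For $G\subseteq F$ define a sign by $e_G\wedge e_{F\setminus G}=\varepsilon(G,F)e_F$. By Lemma~\ref{lem-rank}(2), $c_p(\Delta^e\cF)$ is the rank of the matrix $M$ with rows $F\in\cF$, columns $G\in\binom{[n]}{k-p}$, and entries
$$
M_{F,G}=\varepsilon(G,F)\det(g_{la})_{l\le p,\ a\in F\setminus G}\quad\text{if }G\subseteq F,
$$
and $0$ otherwise. For $p=k-1$, Cramer's rule shows that the row of $M$ indexed by $F$ is a choice of $P_F$. So Lemma~\ref{lem-rank}(3) gives equality in this case. We use this choice of $P_F$, whose coordinates are polynomials in the $g_{la}$.

Now let $p=2$. By Lemma~\ref{lem-rank}(3), $c_2(\Delta^s\cF)$ is at least the rank of the matrix $(x_G(P_F))$, with the same index sets as $M$. This rank cannot increase if we specialize $g_{la}=s_a^{l-1}$, with the $s_a$ algebraically independent. By Lagrange interpolation, $P_F$ then becomes proportional to the vector with coordinates $\prod_{b\in F\setminus\{a\}}(s_a-s_b)^{-1}$ for $a\in F$.

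For $H\subseteq[n]$ let $D(H)$ be the product of the differences $s_b-s_a$ over all $a<b$ in $H$. For $G\subseteq F$ we have
$$
\prod_{a\in G}\ \prod_{b\in F\setminus\{a\}}(s_a-s_b)^{-1}=\pm\,\varepsilon(G,F)\,\frac{D(F\setminus G)}{D(F)D(G)},
$$
with a sign that depends only on $k$. Up to scaling rows and columns, the specialized matrix is therefore $M$ evaluated at $(g_{1a},g_{2a})=(1,s_a)$. The generic matrix $M$ has this form too: put $s_a=g_{2a}/g_{1a}$, divide row $F$ by $\prod_{a\in F}g_{1a}$, and multiply column $G$ by $\prod_{a\in G}g_{1a}$. The inequality follows.
\end{proof}

\begin{exa}\label{exa-six}
Let $n=6$ and let $\Gamma$ be the Alexander dual of the graph $K_{3,3}$. Then $\dim\Gamma=3$, and $\cF=\Gamma_4$ consists of the complements of the six non-edges. Lemma~\ref{lem-bip} gives $d_2(\Delta^eK_{3,3})=1$. By \eqref{eq-dual} and $(\Delta^e)^*=\Delta^e$, we get $c_2(\Delta^e\cF)=5$.

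In the projective plane $\theta_1=\theta_2=\theta_3=0$ the six variables cut out generic lines. The points $P_F$, $F\in\cF$, are the vertices of the two triangles formed by the lines of the two parts of $K_{3,3}$. They are six generic points and so lie on no conic. By Lemma~\ref{lem-rank}(3), $c_2(\Delta^s\cF)=6$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm-facets}]
(1) For $k\le4$, Proposition~\ref{prop-compare} covers every $p$. It gives equality except possibly when $(k,p)=(4,2)$. So if $\dim\Gamma\le3$, Lemma~\ref{lem-count} yields $\adeg_i\Delta^s(\Gamma)\le\adeg_i\Delta^e(\Gamma)$ for all $i$, and
$$
\adeg\Delta^e(\Gamma)-\adeg\Delta^s(\Gamma)=c_2(\Delta^s\Gamma_4)-c_2(\Delta^e\Gamma_4).
$$
The outer inequalities are those of \cite{NRV}. For a disjoint union of $m$ copies of Example~\ref{exa-six}, the two matrices that compute $c_2$ are block diagonal. The difference is then $6m-5m=m$.

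(2) For $k\le3$ all the numbers $c_p$ agree, so the first claim follows from Lemma~\ref{lem-count}. In Example~\ref{exa-six} we have $b_{4,2}=c_2-c_3$ for each of the two operations, and the numbers $c_3$ agree. Hence $b^s_{4,2}=b^e_{4,2}+1$.

(3) Let $V$ and $\cN$ be as in Section~\ref{sec-betti}. We work on the $18$ vertices of $V\sqcup T_1\sqcup T_2$, where $|T_1|=|T_2|=4$. A bar denotes the restriction to the variables in $V$. By Lemma~\ref{lem-ext}, we can extend $\cN$ to a family $\cN'$ of $20$ triples whose monomials form a basis of $(\bar E/(\bar f_1,\dots,\bar f_4))_3$. Put
$$
\cF=\binom V3\setminus\cN',\qquad\cG=\{F\cup T_i:F\in\cF,\ i=1,2\}.
$$
We will show that
\begin{equation}\label{eq-join}
c_4(\Delta^s\cG)<|\cG|=c_4(\Delta^e\cG).
\end{equation}
Proposition~\ref{prop-test}, with $k=7$ and $\Delta=\Delta^s$, then gives the required complex.

For the equality in \eqref{eq-join}, give $E$ the bilinear form for which the monomials are orthonormal. A relation among the functionals in Lemma~\ref{lem-rank}(2) is an element $\alpha_1e_{T_1}+\alpha_2e_{T_2}$ orthogonal to $f_1f_2f_3f_4E_3$, where $\alpha_1$ and $\alpha_2$ are combinations of the $e_F$ with $F\in\cF$. The span of $f_1,\dots,f_4$ has a basis $(f'_t)_{t\in T_1}$ in which $f'_t$ involves $e_t$ with coefficient $1$ and no other variable of $T_1$. For $t\in T_1$ and $\eta\in\bar E_2$, consider
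$$
e_t\wedge\eta\wedge\bigwedge_{t'\in T_1}f'_{t'}\ \in\ f_1f_2f_3f_4E_3.
$$
Its component in $\bar E_3e_{T_2}$ is zero, and its component in $\bar E_3e_{T_1}$ is $\pm\,\eta\wedge\bar f'_t\wedge e_{T_1}$. So $\alpha_1$ is orthogonal to $(\bar f_1,\dots,\bar f_4)_3$. It is also orthogonal to the $e_N$ with $N\in\cN'$. Together these span $\bar E_3$, so $\alpha_1=0$. In the same way $\alpha_2=0$.

We turn to the inequality in \eqref{eq-join}. By Lemma~\ref{lem-sym}, the $20$ monomials $x_N$, $N\in\cN'$, do not span the $20$-dimensional space $(\bar S/(\bar\theta_1,\dots,\bar\theta_6))_3$. Choose a nonzero functional $\omega$ on this space that vanishes on them, and pull it back to $S_3$.

Fix $i\in\{1,2\}$. Both $\omega$ and the evaluations at the points $P_{F\cup T_i}$, $F\in\binom V3$, factor through the degree $3$ part of
$$
S/\bigl((\theta_1,\dots,\theta_6)+(x_t:t\in T_{3-i})\bigr).
$$
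This is a polynomial ring in $8$ variables, so its degree $3$ part has dimension $\binom{10}{3}$. For $F,F'\in\binom V3$ we have $x_{F'}(P_{F\cup T_i})\ne0$ exactly when $F'=F$. Thus these $\binom{10}{3}$ evaluations form a basis of the dual space, and in the expansion of $\omega$ the coefficient belonging to $F$ is a nonzero multiple of $\omega(x_F)$. It follows that $\omega$ is a combination of the evaluations at the points $P_{F\cup T_i}$ with $F\in\cF$.

The two expressions for $\omega\ne0$ obtained for $i=1$ and $i=2$ give a nontrivial relation among the evaluations indexed by $\cG$. Lemma~\ref{lem-rank}(3) completes the proof of \eqref{eq-join}.
\end{proof}

Our results leave two cases undecided.

\begin{quest}
Does $\adeg\Delta^s(\Gamma)\le\adeg\Delta^e(\Gamma)$ hold for all complexes of dimension $4$ or $5$? Does \eqref{eq-ahh} hold for the linear strand when $I_\Gamma$ is generated by quadrics?
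\end{quest}

\end{document}
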